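\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\sse}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Max}{\mathtt{Max}}
\newcommand{\Cover}{\mathtt{Cover}}
\newcommand{\DPC}{\mathtt{DPC}}
\newcommand{\prob}{\texttt{IPP}\xspace}
\newcommand{\probh}{\texttt{IPP-H}\xspace}
\newcommand{\RSO}{\texttt{RSO}\xspace}

\title{Informative Path Planning in Few Rounds via Deferred Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
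\maketitle

\begin{abstract}
In \emph{informative path planning} (\prob), a robot travels among $n$ locations and makes observations that depend on which of $m$ scenarios is true. It must raise a submodular function of its observations to a target $Q$, at minimum expected distance. Tan, Ghuge and Nagarajan showed that $k$ rounds of planning approximate the best fully adaptive policy within a factor $\bigOh(\log^{2+\epsilon}n\cdot m^{1/k}(\log m+k\log Q))$. We improve this factor to
\[
\bigOh\big(\log^2 n\cdot (k\,(m\log Q)^{1/k}+\log Q)\big).
\]
On star metrics the term $\log^2 n$ disappears, and for each fixed $k$ the remaining bound is optimal up to a constant unless $\mathrm P=\mathrm{NP}$. We also show that the $k$-round adaptivity gap is $\Theta\big(m^{1/k}/\min\{k,1+\frac1k\log m\}\big)$, for all $k$ and $m$.
\end{abstract}

\section{Introduction}

The \emph{informative path planning} problem (\prob) models a robot that has to move in order to sense. A search vehicle flies over a region until it has located a missing person; a boat samples a lake until it has collected enough data \cite{LimHL16,TGN}. In such tasks progress is a submodular function of the observations, and the cost is the distance traveled.

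The cheapest policies choose a new destination after every observation. Since planning itself takes time and energy, Tan, Ghuge and Nagarajan \cite{TGN} asked how well a robot can do if it may plan only $k$ times. Their algorithm is within a factor
\begin{equation}\label{eq:old}
\bigOh\big(\log^{2+\epsilon}n\cdot m^{1/k}\cdot(\log m+k\log Q)\big)
\end{equation}
of the best fully adaptive policy. Here $n$ counts locations, $m$ counts scenarios and $Q$ is the target value. To our knowledge this is the best bound to date. Its dependence on $m$, $k$ and $Q$ is the best known even for star metrics, where it is due to Ghuge, Gupta and Nagarajan \cite{GGN21}.

The three factors in \eqref{eq:old} pay for routing, for limited adaptivity and for greedy covering. We reduce the first, and show that the other two need not be multiplied in full. Our contributions are as follows.
\begin{enumerate}
\item We give a $k$-round algorithm in which the factor multiplying $m^{1/k}$ drops from $\log m+k\log Q$ to $k(\log Q)^{1/k}$, at the price of one additive $\log Q$. The routing factor drops to $\log^2 n$.
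\item For hypothesis identification, we remove the factor $\log m$ from the bound of \cite{TGN}, along with part of the routing factor.
\item We determine the $k$-round adaptivity gap up to an absolute constant. For fixed $k$, we also prove a hardness result that matches our dependence on $m$ and $Q$.
\end{enumerate}

\subsection{Definitions}\label{sec:defn}

We use the model of \cite{TGN}. There is a set $X$ of $n$ locations, a root $r\notin X$ and a metric $d$ on $X\cup\{r\}$. Each of the $m$ \emph{scenarios} $\omega\in M$ has a known probability $p_\omega>0$ and specifies an observation $\omega(v)\in O$ at every $v\in X$. An unknown scenario $\omega^*$ is drawn from $p$, and visiting $v$ reveals $\omega^*(v)$. A monotone submodular function $f:2^{X\times O}\to\mathbb Z_+$ with maximum value $Q>f(\emptyset)$ is given by a value oracle. Put
\[
f_\omega(S)=f(\{(v,\omega(v)):v\in S\})\qquad(S\sse X).
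\]
The set $S$ \emph{covers} $\omega$ if $f_\omega(S)=Q$, and $X$ is assumed to cover every scenario. The robot starts at $r$, visits a set that covers $\omega^*$, and returns to $r$. We minimize the expected distance. In \emph{hypothesis identification} (\probh), $f$ counts the scenarios that contradict the observations, truncated at $Q=m-1$. In a \emph{star metric}, $d(u,v)=d(u,r)+d(r,v)$ for all $u\ne v$; this case is known as scenario submodular cover.

\begin{definition}[\cite{GGN21,TGN}]
A {\bf $k$-round} solution has at most $k$ rounds. At the start of a round it uses its past observations to list the unvisited locations in some order. It follows this list until a stopping rule, which may depend on the observations, ends the round.
\end{definition}

Fix an optimal deterministic fully adaptive policy that never repeats a location. We write $\OPT$ for this policy and for its expected cost, and $c^*(\omega)$ for its cost under $\omega$. For $Z\sse M$ let
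\[
p(Z)=\sum_{\omega\in Z}p_\omega,\qquad \opt(Z)=\sum_{\omega\in Z}p_\omega\,c^*(\omega).
\]
The \emph{$k$-round adaptivity gap} is the supremum, over instances with at most $m$ scenarios, of the best expected $k$-round cost divided by $\OPT$.

A \emph{tour} $T$ is a closed walk from $r$, of length $d(T)$; we also write $T$ for its set of locations. Concatenation is denoted by $\circ$. We describe rounds by walks. To get a list, drop repeated and already visited points and put the missing locations at the end; this does not increase the cost. We write $g(A\mid S)=g(A\cup S)-g(S)$, which is non-increasing in $S$ when $g$ is monotone and submodular. Logarithms are binary, and inside asymptotic notation they are taken to be at least $1$.

\subsection{Results and Techniques}

Our main result improves \eqref{eq:old}.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, \prob has a randomized polynomial-time $k$-round algorithm of expected cost
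\[
\bigOh\Big(\log^2 n\cdot\big(k\,(m\log Q)^{1/k}+\log Q\big)\Big)\cdot\OPT .
\]
On star metrics the algorithm is deterministic and the factor $\log^2n$ is absent.
\end{theorem}

For instance, with two rounds and $Q=\mathrm{poly}(m)$, the ratio falls from $\log^{2+\epsilon}n\cdot\sqrt m\,\log m$ to $\log^2n\cdot\sqrt{m\log m}$. In general we may stop at about $\log m$ rounds, and $kx^{1/k}\le k+x$. So our ratio is always
\[
\bigOh\big(\log^2 n\cdot m^{1/k}(\min\{k,\log m\}+\log Q)\big).
\]
It therefore also improves the ratio $\bigOh(\log^{2+\epsilon}n\cdot m^{1/k}\log(mQ))$ that \cite{TGN} obtain with $2k$ rounds. With $\log m$ rounds we get $\bigOh(\log^2n\cdot\log(mQ))$, which improves the ratio $\bigOh(\log^{2+\epsilon}n\cdot\log(mQ))$ known for fully adaptive algorithms \cite{NKN20}.

A round of \cite{GGN21,TGN} runs until $f$ is covered or only a $\delta$ fraction of the scenarios is left. It serves up to $1/\delta$ groups of scenarios at once, so the logarithmic loss of greedy covering is paid $1/\delta$ times. Our main idea is to \emph{defer} the covering. The shared tour of a round only tells groups apart. When a group cannot be divided cheaply, we compute a tour that covers most of it, but we do not walk that tour yet. It opens the next round, when the robot knows its group.

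The deferred tour must cover most of its group in two senses. It must do so by count, so that the round makes progress. It must also do so by probability, so that its cost can be charged to scenarios that then terminate. A covering procedure that tolerates outliers (Lemma~\ref{lem:cover}) gives both. Only the last round pays the covering loss for many scenarios at once. We give that round fewer scenarios than the others, which leads to the term $(m\log Q)^{1/k}$.

For hypothesis identification the last round needs no routing subroutine. This improves the ratio $\bigOh(\log^2n\cdot m^{1/k}\cdot k\log m)$ of \cite{TGN} as follows.

\begin{theorem}\label{thm:id}
For every integer $k\ge1$, \probh has a randomized polynomial-time $k$-round algorithm of expected cost $\bigOh\big(\log^{2-2/k}n\cdot k\,m^{1/k}\big)\cdot\OPT$.
\end{theorem}

We then ask what is best possible. The adaptivity gap was known to be $\Omega(m^{1/k}/(k^2\log m))$ \cite{GGN21}, and $\bigOh(m^{1/k}(\log m+k\log Q))$ follows from \cite{TGN}.

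\begin{theorem}\label{thm:gap}
For all $k,m\ge1$, the $k$-round adaptivity gap of \prob is within absolute constant factors of
\[
\Gamma_k(m)=\frac{m^{1/k}}{\min\{k,\;1+\frac1k\log m\}}.
\]
The lower bound holds on star metrics with $Q=1$.
\end{theorem}

So the dependence on $Q$ in Theorem~\ref{thm:main} is purely computational. Both terms that involve $Q$ are needed.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ with the following property. Fix $k\ge1$ and a polynomial-time computable integer function $m(\cdot)$ with $1\le m(Q)\le\sqrt Q$. Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time $k$-round algorithm has expected cost at most
\[
c\,k^{-3}\big((m(Q)\log Q)^{1/k}+\log Q\big)\cdot\OPT
\]
on all star instances with a sufficiently large target $Q$ and at most $m(Q)$ scenarios.
\end{theorem}

\subsection{Related Work}

The closest works are \cite{TGN} and \cite{GGN21}, whose bounds we quote from the arXiv versions. We keep their plan of shrinking the set of scenarios by a fixed factor per round. We also use their device of following $\OPT$ along the most common observations, which appears earlier in \cite{GNR17,NKN20}. Our lower bounds modify the tree instances of \cite{GGN21}. Rounds of adaptivity for independent observations were studied in \cite{AAK19,GGN21}.

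Fully adaptive algorithms are known for scenario submodular cover \cite{GHKL16}, for \probh \cite{GNR17,LimHL16} and for \prob \cite{NKN20}. Learning first and covering afterwards is the approach of \cite{GNR17} to adaptive TSP, and of \cite{Szy26} to adaptive set cover. Those algorithms begin by identifying the scenario, which in general \prob can cost far more than $\OPT$. Comparing non-completion probabilities at geometrically growing budgets is standard for latency problems; see \cite{INZ16}.

The routing factor in \eqref{eq:old} comes from the polymatroid Steiner tree algorithm of Calinescu and Zelikovsky \cite{CZ05}. For coverage functions, $\bigOh(\log^2n)$ was known \cite{GKR00,CCGG98}, and $\bigOh(\log n)$ is possible for all submodular functions in quasi-polynomial time \cite{CP05}. Rohwedder and Zenklusen \cite{RZ26} and Rohwedder \cite{Roh26} recently gave polynomial-time algorithms for submodular orienteering in directed graphs, with ratios $\bigOh(n^\epsilon)$ and $2^{\bigOh(\sqrt{\log n\log\log n})}$. The key idea of \S\ref{sec:rso} is from \cite{RZ26}: a recursive rounding procedure can also produce a linear upper bound on a submodular objective. We apply it to the tree rounding of \cite{GKR00}.

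\section{$k$-Round Algorithm with Deferred Covering}\label{sec:k-round}

As in \cite{TGN}, all routing is delegated to one deterministic problem.

\begin{definition}[Ratio Submodular Orienteering (\RSO)]
The input is a metric on $X\cup\{r\}$ and a monotone submodular $g:2^X\to\mathbb Q_+$ with $g(\emptyset)=0$. The goal is a nonempty tour $T$ maximizing $g(T)/d(T)$.
\end{definition}

In this section we assume a $\rho$-approximation algorithm for \RSO. On a star the best single location is optimal, so $\rho=1$. In \S\ref{sec:rso} we obtain $\rho=\bigOh(\log^2n)$ for all metrics. The next theorem describes one round.

\begin{theorem}\label{thm:partial}
Given a nonempty $H\sse M$ and $\delta\in(0,\frac12]$, we can compute in polynomial time a tour $\Pi$ and a partition $\mathcal R$ of $H$. Each class $Z\in\mathcal R$ comes with a prefix $\Pi_Z$ of $\Pi$ ending at $r$, a \emph{deferred tour} $C_Z$ and a set $U_Z\sse Z$, such that:
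\begin{enumerate}
\item[(a)] for $\omega\in H$, the observations on $\Pi_Z$ determine whether $\omega\in Z$;
\item[(b)] $|U_Z|\le\delta|H|$, and $C_Z$ covers every scenario of $Z\setminus U_Z$;
\item[(c)] $\sum_{Z\in\mathcal R}p(Z)\,d(\Pi_Z)\le\bigOh(\rho/\delta)\cdot\opt(H)$;
\item[(d)] $p(Z)\,d(C_Z)\le\bigOh(\rho\log(Q/\delta))\cdot\opt(Z\setminus U_Z)$.
\end{enumerate}
\end{theorem}

The corresponding bound in \cite{TGN} is the product $\bigOh(\frac\rho\delta\log\frac Q\delta)$. Here the two factors are separated, and (d) charges only scenarios that $C_Z$ covers.

We need two subroutines. The first is the standard passage from ratios to budgets (see \cite{INZ16}).

\begin{lemma}\label{lem:max}
For $g$ as in \RSO and $B>0$, a polynomial-time procedure $\Max(g,B)$ returns a tour $T$ with $d(T)\le5\rho B$ such that $g(T)\ge g(P)/2$ for every tour $P$ of length at most $B$.
\end{lemma}
\begin{proof}
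Discard the locations farther than $B/2$ from $r$, and start with $T$ empty. While $d(T)<3\rho B$ and some location has positive marginal value, run the \RSO algorithm on $g(\cdot\mid T)$ to get a tour $T'$. If $d(T')\le B$, append it to $T$. Otherwise, cut it into at most $\lceil d(T')/B\rceil\le2d(T')/B$ paths of length at most $B$, and join the ends of each to $r$. These tours have length at most $2B$ each and at most $3d(T')$ in total. By subadditivity one of them has at least a third of the ratio of $T'$; append that one.

Each iteration adds a new location, and finally $d(T)\le3\rho B+2B\le5\rho B$. Suppose that $g(T)<g(P)/2$ at the end. Then $g(P\mid T)>g(P)/2$ throughout. So the loop ended with $d(T)\ge3\rho B$, and every appended tour had marginal ratio at least $g(P)/(6\rho B)$. This gives $g(T)\ge g(P)/2$, a contradiction.
\end{proof}

The second subroutine, $\Cover(Z,\nu,B)$, takes a set $Z\sse M$, positive weights $\nu$ with total $\nu(Z)\ge1$, and a budget $B$. Let $q=\lceil\log(10\,Q\,\nu(Z))\rceil$ and let $S_0$ be the empty tour. Write $\tau_t=2^{q-t}$ and $u_t(\omega)=Q-f_\omega(S_t)$. For $t=0,\dots,2q-1$, set
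\[
g_t(T)=\sum_{\omega\in Z}\nu(\omega)\,\frac{f_\omega(T\mid S_t)}{u_t(\omega)+\tau_t},
\qquad T_t=\Max(g_t,B),\qquad S_{t+1}=S_t\circ T_t .
\]
Each $g_t$ is monotone and submodular. The output is $C=S_{2q}$, so $d(C)\le10q\rho B$. The call \emph{succeeds} if the scenarios of $Z$ not covered by $C$ have weight less than $\frac12$.

\begin{lemma}\label{lem:cover}
If some tour $P$ of length at most $B$ covers all of $Z$ except a set of weight at most $\frac1{10}$, then $\Cover(Z,\nu,B)$ succeeds.
\end{lemma}
\begin{proof}
Let $\Phi_t=\sum_{\omega\in Z}\nu(\omega)\ln(1+u_t(\omega)/\tau_t)$. Then $\Phi_0\le\nu(Z)Q/2^q\le\frac1{10}$. For each scenario, $\tau_{t+1}=\tau_t/2$ gives
\[
\frac{1+u_{t+1}/\tau_{t+1}}{1+u_t/\tau_t}=1+\frac{u_t-2(u_t-u_{t+1})}{u_t+\tau_t}.
\]
Put $W_t=\sum_\omega\nu(\omega)\frac{u_t(\omega)}{u_t(\omega)+\tau_t}$. By $\ln(1+x)\le x$ and Lemma~\ref{lem:max},
\[
\Phi_{t+1}-\Phi_t\le W_t-2g_t(T_t)\le W_t-g_t(P)\le\tfrac1{10}.
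\]
For the last step, a scenario covered by $P$ contributes $0$ to $W_t-g_t(P)$, and any other contributes at most its weight. Hence $\Phi_{2q}\le(2q+1)/10\le0.3q$. An uncovered scenario has $u_{2q}(\omega)\ge1$, so it contributes at least $\nu(\omega)\,q\ln2$ to $\Phi_{2q}$. The uncovered weight is thus at most $0.3/\ln2<\frac12$.
\end{proof}

\begin{definition}
Let $\theta=\delta|H|$. A nonempty set $Z\sse H$ is \emph{large} if $|Z|>\theta$, and \emph{small} otherwise. Let $\mu_Z(v)$ be an observation at $v$ shared by the largest number of scenarios in $Z$. For $T\sse X$ and $\omega\in Z$, define
\[
L_T(Z)=\{\omega\in Z:\omega(v)\ne\mu_Z(v)\text{ for some }v\in T\},\qquad
\nu_Z(\omega)=\frac1\theta+\frac{p_\omega}{p(Z)}.
\]
\end{definition}

The weight $\nu_Z$ measures count and probability together. The map $T\mapsto\nu_Z(L_T(Z))$ is a weighted coverage function, so it is a valid input to $\Max$. We use the budgets
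\[
B_i=\lambda^iB_0,\qquad \lambda=\tfrac{81}{80},\qquad B_0=2\min_{v\in X}d(r,v).
\]
Every scenario needs at least one visit, so $0<B_0\le c^*(\omega)$ for all $\omega$.

Algorithm~\ref{alg:dpc} is a planning procedure and makes no observations. It keeps a partition of $H$ into \emph{active} parts, which are all large, and \emph{retired} parts. To retire $Z$ is to add it to $\mathcal R$ and set $\Pi_Z$ to the current $\Pi$. Unless stated otherwise, $C_Z$ is then empty and $U_Z=Z$. Empty parts are discarded.

\begin{algorithm}[ht]
\caption{Deferred partial cover $\DPC(H,\delta)$}\label{alg:dpc}
\begin{algorithmic}[1]
\State $\Pi\gets$ the empty tour; $H$ is the only active part
\For{phase $i=0,1,\dots$, as long as some part is active}
\State put all active parts in a queue
\While{the queue is nonempty}
\State remove a part $Z$ from the queue; $T\gets\Max\big(S\mapsto\nu_Z(L_S(Z)),\,B_i\big)$
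\If{$|L_T(Z)|\ge\theta/40$}\Comment{$Z$ is \emph{split}}
\State $\Pi\gets\Pi\circ T$; divide $Z$ into parts according to the observations on $T$
\State retire the small parts and put the large ones in the queue
\ElsIf{$p(L_T(Z))\ge p(Z)/40$}\Comment{$Z$ is \emph{trimmed}}
\State $\Pi\gets\Pi\circ T$; retire $L_T(Z)$
\State retire $Z\setminus L_T(Z)$ if it is small; otherwise it waits for phase $i+1$
\Else\Comment{$Z$ is \emph{stuck}}
\If{$\Cover(Z,\nu_Z,B_j)$ succeeds for some $j\le i$}
\State let $C_Z$ be its output for the least such $j$
\State retire $Z$, with $U_Z$ the scenarios of $Z$ not covered by $C_Z$
\Else
\State $Z$ waits for phase $i+1$
\EndIf
\EndIf
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:k} chains the rounds together. It uses $\Lambda=\log(2Q)$ and one tour $T_\omega$ per scenario, namely the output of $\Cover(\{\omega\},1,B_j)$ for the least successful $j$. This tour covers $\omega$. By Lemma~\ref{lem:cover} we have $B_j\le\lambda c^*(\omega)$, so
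\begin{equation}\label{eq:single}
d(T_\omega)\le\bigOh(\rho\Lambda)\cdot c^*(\omega).
\end{equation}

\begin{algorithm}[ht]
\caption{$k$-round algorithm (the robot returns to $r$ as soon as $f$ reaches $Q$)}\label{alg:k}
\begin{algorithmic}[1]
\State $N\gets\lceil(m\Lambda)^{1/k}\rceil+1$; $H_1\gets M$; $C_1\gets$ the empty tour
\For{round $\ell=1,\dots,k-1$}
\State compute $\Pi$ and $\mathcal R$ by $\DPC(H_\ell,1/N)$; the plan for this round is $C_\ell\circ\Pi$
\State walk $C_\ell$, and then walk $\Pi$ up to the end of $\Pi_Z$, where $Z\in\mathcal R$ contains $\omega^*$
\State $H_{\ell+1}\gets U_Z$; $C_{\ell+1}\gets C_Z$
\EndFor
\State in round $k$, walk $C_k$ and then the tours $T_\omega$, $\omega\in H_k$, from shortest to longest
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:k-round}
Algorithm~\ref{alg:k} is a $k$-round solution of expected cost $\bigOh\big(\rho\,(k(m\log Q)^{1/k}+\log Q)\big)\cdot\OPT$.
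\end{theorem}
\begin{proof}
By (b) and induction, if the robot has not finished after $C_\ell$, then $\omega^*\in H_\ell$. By (a) it can then recognize the end of $\Pi_Z$, so the stopping rule is valid. The plan of each round is fixed at its start, and round $k$ covers $\omega^*$. We bound three kinds of cost.

\emph{The tours $\Pi$.} For fixed $\ell$, the possible sets $H_\ell$ are pairwise disjoint. Summing (c) over them shows that the expected distance on $\Pi$ in round $\ell$ is $\bigOh(\rho N)\cdot\OPT$.

\emph{The deferred tours.} The tour $C_Z$ is walked only if $\omega^*\in Z$. The sets $Z\setminus U_Z$ from all possible calls in all rounds are pairwise disjoint, because only $U_Z$ is passed on. By (d), all deferred tours together cost $\bigOh(\rho\log(QN))\cdot\OPT$ in expectation.

\emph{The tours $T_\omega$.} By (b), $|H_k|\le m/N^{k-1}\le N/\Lambda$. Since the tours are sorted, a scenario $\omega\in H_k$ pays at most $|H_k|\,d(T_\omega)$. By \eqref{eq:single} this is $\bigOh(\rho N)\cdot c^*(\omega)$.

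The total is $\bigOh(\rho(kN+\log Q))\cdot\OPT$.
\end{proof}

Taking $\rho=1$ gives Theorem~\ref{thm:main} for stars. The general case is completed in \S\ref{sec:rso}.

\subsection{Proving Theorem~\ref{thm:partial}}

The following lemma is the only point at which we look inside the optimal policy.

\begin{lemma}\label{lem:key}
Suppose that $Z$ is stuck in phase $i$. There is a set $Z^\circ\sse Z$ with $p(Z^\circ)\ge0.9\,p(Z)$ such that:
\begin{enumerate}
\item[(i)] if $Z$ waits, then $c^*(\omega)>B_i$ for all $\omega\in Z^\circ$;
\item[(ii)] if $Z$ is retired using budget $B_j$, then $c^*(\omega)\ge B_j/\lambda$ for all $\omega\in Z^\circ$.
\end{enumerate}
\end{lemma}

We also need a bound on the length of a phase.

\begin{lemma}\label{lem:count}
Each phase appends at most $41|H|/\theta$ tours to $\Pi$.
\end{lemma}
\begin{proof}
The parts trimmed in one phase are large and disjoint, so there are at most $|H|/\theta$ of them. To count splits, let $\Psi$ be the sum of $|Z|-\theta/2$ over the active parts. It lies in $[0,|H|]$ and never increases. Consider a split of $Z$. If it yields no large part, or at least two, then $\Psi$ drops by at least $\theta/2$.

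Suppose it yields exactly one large part $Z'$, so that $\Psi$ drops by $|Z|-|Z'|$. If $Z'=Z\setminus L_T(Z)$, this is at least $\theta/40$. Otherwise the scenarios of $Z'$ share an observation other than $\mu_Z(v)$ at some $v\in T$. Then $|Z'|\le|Z|/2$, and the drop is at least $\theta/2$. So there are at most $40|H|/\theta$ splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Splits and trims refine the partition strictly, so fewer than $|H|$ of them occur. After polynomially many phases, $B_i\ge2\sum_vd(r,v)\ge\max_\omega c^*(\omega)$. From then on no stuck part waits, by Lemma~\ref{lem:key}(i). Hence the algorithm ends in polynomial time.

A part is only ever divided according to the observations on the tour just appended, which gives (a). For small retired parts, (b) and (d) are trivial. Now let $Z$ be retired while stuck, using budget $B_j$. Success means $\nu_Z(U_Z)<\frac12$, so $|U_Z|<\theta/2$ and $p(U_Z)<p(Z)/2$. The first inequality gives (b). The second gives $p(Z^\circ\setminus U_Z)\ge0.4\,p(Z)$, and Lemma~\ref{lem:key}(ii) yields
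\[
\opt(Z\setminus U_Z)\ge0.4\,p(Z)\,B_j/\lambda .
\]
Since $\nu_Z(Z)\le1/\delta+1$, we have $d(C_Z)\le\bigOh(\rho\log(Q/\delta))\,B_j$. This proves (d).

For (c), let $a_i$ be the total probability of the parts that are active at the start of phase $i$. Let $o_i=p(\{\omega\in H:c^*(\omega)>B_i\})$. We claim that
\begin{equation}\label{eq:rec}
a_{i+1}\le\tfrac{39}{40}\,a_i+o_i .
\end{equation}
Every part active in phase $i+1$ comes from a part $Z$ that was trimmed or stuck in phase $i$. These parts $Z$ are disjoint and have total probability at most $a_i$. A trimmed part passes on at most $\frac{39}{40}p(Z)$. A stuck part that waits passes on $p(Z)\le\frac{39}{40}p(Z)+p(Z^\circ)$, and $Z^\circ$ is counted in $o_i$ by Lemma~\ref{lem:key}(i). This proves \eqref{eq:rec}.

Let $A=\sum_iB_ia_i$, a finite sum. We have $B_0a_0\le\opt(H)$, and
\[
\sum_iB_io_i=\sum_{\omega\in H}p_\omega\sum_{i:B_i<c^*(\omega)}B_i\le\frac\lambda{\lambda-1}\opt(H)=81\,\opt(H).
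\]
Multiply \eqref{eq:rec} by $B_{i+1}$ and sum over $i$. Since $\frac{39}{40}\lambda\le\frac{79}{80}$, we get $A\le\frac{79}{80}A+(1+81\lambda)\opt(H)$. Thus $A=\bigOh(\opt(H))$. Finally, a scenario pays only for phases at whose start it is active. By Lemmas~\ref{lem:max} and~\ref{lem:count},
\[
\sum_{Z\in\mathcal R}p(Z)\,d(\Pi_Z)\le\sum_ia_i\cdot\frac{41}\delta\cdot5\rho B_i=\bigOh(\rho/\delta)\cdot\opt(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Simulate $\OPT$, answering each visit to a location $v$ with $\mu_Z(v)$. Let $P$ be the tour that follows the visits made so far and then returns to $r$. Stop as soon as one of the following happens:
\begin{enumerate}
\item[(1)] no scenario of $Z$ agrees with all the answers;
\item[(2)] the next visit would make $d(P)$ exceed $B_i$;
\item[(3)] $\OPT$ halts.
\end{enumerate}
Then $d(P)\le B_i$. Put $Z^\circ=Z\setminus L_P(Z)$. Under any scenario of $Z^\circ$, the real run of $\OPT$ begins with the simulated one.

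Since $Z$ is stuck, the tour $T$ returned by $\Max$ has $\nu_Z(L_T(Z))<\frac1{40}+\frac1{40}$. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:stuck}
\nu_Z(L_P(Z))<\tfrac1{10}.
\end{equation}
So $p(Z^\circ)\ge0.9\,p(Z)$, and case (1) does not occur. In case (2), the triangle inequality gives $c^*(\omega)>B_i$ for all $\omega\in Z^\circ$, which implies both (i) and (ii).

In case (3), every $\omega\in Z^\circ$ is covered by $P$ and has $c^*(\omega)=d(P)$. By \eqref{eq:stuck} and Lemma~\ref{lem:cover}, $\Cover(Z,\nu_Z,B_j)$ succeeds whenever $B_j\ge d(P)$. Since $B_0\le d(P)\le B_i$, the part does not wait, and the least successful budget is at most $\lambda\,d(P)$.
\end{proof}

\section{A Sharper Bound for Hypothesis Identification}\label{sec:id}

For \probh we simplify the early rounds and replace the last one.

\paragraph{The first $k-1$ rounds.} Let $|H|\ge2$. Run Algorithm~\ref{alg:dpc} with $\theta=\max\{1,\delta|H|\}$, and let every stuck part wait without calling $\Cover$. Large parts now have at least two scenarios.

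Case (3) in the proof of Lemma~\ref{lem:key} cannot occur. Indeed, $P$ would identify each scenario of $Z^\circ$, and these scenarios agree on $P$, so $|Z^\circ|\le1$. Then $|L_P(Z)|\ge|Z|/2>\theta/2$, contradicting \eqref{eq:stuck}. Hence Lemma~\ref{lem:key}(i) still holds. As $|H|/\theta\le1/\delta$, the proofs of termination, (a) and (c) are unchanged.

Every class now has $U_Z=Z$ and $|Z|\le\theta$. By (a) and induction, every scenario outside $H_\ell$ contradicts the observations made before round $\ell$. In particular, the robot is done if $|H_\ell|=1$.

\paragraph{The last round.} Scan the locations by increasing distance from $r$. Keep a location if it distinguishes two scenarios of $H_k$ that agree on all locations kept earlier. At most $|H_k|-1$ locations are kept, and the robot visits them in this order.

Under $\omega$, the policy $\OPT$ stays within distance $c^*(\omega)/2$ of $r$. So the locations within that distance distinguish $\omega$ from all other scenarios. The kept locations among them induce the same partition of $H_k$. Hence this round costs at most $|H_k|\,c^*(\omega)$.

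\paragraph{Completing the proof of Theorem~\ref{thm:id}.} If $m\le\rho$, use the last round alone; its ratio is $m\le m^{1/k}\rho^{1-1/k}$. Otherwise, take $\delta=1/N$ with $N=\lceil(m/\rho)^{1/k}\rceil\ge2$. If round $k$ is reached, then $|H_k|\le m/N^{k-1}\le\rho N$. The total ratio is $\bigOh(k\rho N)=\bigOh(k\,m^{1/k}\rho^{1-1/k})$. It remains to insert $\rho=\bigOh(\log^2n)$, as explained at the end of \S\ref{sec:rso}.\qed

\section{Ratio Submodular Orienteering}\label{sec:rso}

\begin{theorem}\label{thm:rso}
There is a randomized algorithm that returns an $\bigOh(\log^2n)$-approximation for \RSO with probability at least $1-\eta$, in time polynomial in the input size and $\log(1/\eta)$.
\end{theorem}

We first pass to a tree.

\begin{theorem}[\cite{FRT04}]\label{thm:frt}
Consider a metric on $n+1$ points whose nonzero distances differ by a factor of at most $\Delta$. In polynomial time one can sample an edge-weighted tree of depth $\bigOh(\log\Delta)$ whose leaves are the points. No distance decreases, and each distance grows by a factor $\bigOh(\log n)$ in expectation.
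\end{theorem}

Assume that $g$ is not identically zero. By trying polynomially many values, we may assume that we know $B$ such that an optimal tour has length in $(B/2,B]$. Let $P$ be a tour of largest value $g^*$ among those of length at most $B$, without repeated visits. The optimal ratio is at most $2g^*/B$. Delete the locations farther than $B/2$ from $r$. Each remaining location has value at most $g^*$, so $g(X)\le ng^*$.

Raise all nonzero distances below $B/(n+1)$ to that value. The result is a metric with $\Delta\le n+1$, in which $P$ has length at most $2B$. Sample a tree by Theorem~\ref{thm:frt} and root it at $r$. Let $V$ be its node set and $h=\bigOh(\log n)$ its height. For a node $a$, let $\pi(a)$ be its parent, $c_a$ the length of the parent edge (with $c_r=0$), and $V_a$ the set of its descendants, including $a$. Extend $g$ to $V$ by ignoring nodes that are not locations.

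A subtree $R$ containing $r$ yields a tour of value $g(R)$ and length at most $2c(R)$. By Markov's inequality there is $B'=\bigOh(B\log n)$ such that, with probability at least $\frac12$, the subtree spanning $P$ and $r$ has length at most $B'$. Assume that it does. Its indicator vector $x^*$ then lies in
\[
K=\{x\in[0,1]^V:\ x_r=1,\ \ x_a\le x_{\pi(a)}\ \forall a\ne r,\ \ c\cdot x\le B'\}.
\]

\subsection{Rounding with a Linear Upper Bound}

Fix $x\in K$. For $a\in V$, grow a random subtree $R_a\sse V_a$ as in \cite{GKR00}. Start with $a$, and include each child $b$ of an included node independently with probability $x_b/x_{\pi(b)}$, where $0/0=0$. Sample the trees $R_a$ independently for all $a$, and set
\[
w_a=g\Big(R_a\ \Big|\ \bigcup_{b\text{ proper ancestor of }a}R_b\Big).
\]
The next lemma is a tree analogue of the linear upper bound in \cite{RZ26}.

\begin{lemma}\label{lem:linear}
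For every outcome of the sampling, $0\le w_a\le g(V)$ for all $a$, and $g(S)\le\sum_{a\in S}w_a$ for all subtrees $S$ containing $r$. Moreover, $\E[c(R_r)]\le B'$ and $\E[w\cdot x]\le(h+1)\,\E[g(R_r)]$.
\end{lemma}
\begin{proof}
The bounds on $w_a$ follow from monotonicity. Add the sets $R_a$, $a\in S$, in order of the depth of $a$. Each adds at most $w_a$ to the value, and their union contains $S$. So $g(S)\le\sum_{a\in S}w_a$.

Write $R=R_r$. Then $\Pr[a\in R]=x_a$, so $\E[c(R)]=c\cdot x\le B'$. Fix a depth $j$. The sets $V_a$ for $a$ at depth $j$ are disjoint, so by submodularity
\begin{equation}\label{eq:level}
g(R)\ge\sum_{a\text{ at depth }j}g(R\cap V_a\mid R\setminus V_a).
\end{equation}
Take such a node $a$ with $x_a>0$, and let $r=a_0,\dots,a_j=a$ be its path. Condition on $a\in R$. The sets $R\cap V_a$ and $R\cap(V_{a_i}\setminus V_{a_{i+1}})$, $i<j$, are then independent. They are distributed as $R_a$ and $R_{a_i}\setminus V_{a_{i+1}}$, respectively. So the conditional expectation of the term for $a$ in \eqref{eq:level} is
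\[
\E\Big[g\Big(R_a\ \Big|\ \bigcup_{i<j}(R_{a_i}\setminus V_{a_{i+1}})\Big)\Big]\ge\E[w_a].
\]
Therefore $\E[g(R)]\ge\sum_{a\text{ at depth }j}x_a\E[w_a]$. Sum over the $h+1$ depths.
\end{proof}

\subsection{Finding a Good Fractional Point}

In place of the round-or-cut method of \cite{RZ26}, we use online gradient ascent with lazy projection \cite{Zin03}. Let $J=(2n|V|)^2$ and $\gamma=1/(g(V)\sqrt J)$. For $t=1,\dots,J$, let $x^t$ be the Euclidean projection of $y^t=\gamma\sum_{s<t}w^s$ onto $K$. This is a convex quadratic program, solvable in polynomial time. Sample from $x^t$ as above, and call the resulting vector $w^t$ and the root subtree $R^t$.

For completeness we recall the regret bound. Let $\phi(y)=\max_{x\in K}(y\cdot x-\frac12\|x\|^2)$. For $y=y^t$ the maximum is attained at $x^t$. So for all $x\in K$,
\[
y^t\cdot x-\tfrac12\|x\|^2\le\phi(y^t)-\tfrac12\|x-x^t\|^2,\qquad
\gamma w^t\cdot x\le\gamma w^t\cdot x^t+\tfrac{\gamma^2}2\|w^t\|^2+\tfrac12\|x-x^t\|^2 .
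\]
Adding these gives $\phi(y^{t+1})\le\phi(y^t)+\gamma w^t\cdot x^t+\frac{\gamma^2}2\|w^t\|^2$. Now $\phi(0)\le0$. Also, Lemma~\ref{lem:linear} gives $w^t\cdot x^*\ge g^*$, so $\phi(y^{J+1})\ge\gamma Jg^*-|V|/2$. Hence, for every outcome of the sampling,
\[
\sum_tw^t\cdot x^t\ge Jg^*-\frac{|V|}{2\gamma}-\frac\gamma2J|V|g(V)^2
=Jg^*-\frac{J\,g(V)}{2n}\ge\frac{Jg^*}2 .
\]

\paragraph{Completing the proof of Theorem~\ref{thm:rso}.} Let $\kappa=g^*/(4(h+1)B')$ and $Y=\frac1J\sum_t(g(R^t)-\kappa\,c(R^t))$. Apply Lemma~\ref{lem:linear} at each step, conditioned on the earlier steps. This gives
\[
\E[Y]\ge\frac{g^*}{2(h+1)}-\kappa B'=\frac{g^*}{4(h+1)}.
\]
As $Y\le ng^*$, we have $Y>0$ with probability at least $1/(4n(h+1))$. In that case some $R^t$ yields a tour of ratio at least $\kappa/2=\Omega(g^*/(B\log^2n))$. Repeat the whole procedure, including the choice of tree, $\bigOh(nh\log(1/\eta))$ times and return the best tour.\qed

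\paragraph{Completing the proof of Theorem~\ref{thm:main}.} Use Theorem~\ref{thm:rso} in Theorem~\ref{thm:k-round}. Each round has at most $m$ possible sets $H_\ell$, so the plans for all of them need polynomially many calls to \RSO. If every call meets its guarantee, Theorem~\ref{thm:k-round} applies with $\rho=\bigOh(\log^2n)$. If planning exceeds its time bound, the robot just visits all remaining locations. In every case $f$ is covered, at cost at most $D=2\sum_vd(r,v)$, because no location is visited twice. Choose $\eta$ so that some call fails with probability at most $B_0/D$. Failures then add at most $B_0\le\OPT$ to the expected cost. The same argument applies to Theorem~\ref{thm:id}.\qed

\section{Adaptivity Gap and Hardness}\label{sec:gap}

\subsection{Proving the Upper Bound in Theorem~\ref{thm:gap}}

View $\OPT$ as a decision tree. A node $u$ visits location $v_u$ and is reached by a nonempty set $M_u$ of scenarios. Let $c_u>0$ be the distance to $v_u$ from the preceding location, which is $r$ for the first node. Define
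\[
\lev(u)=\Big\lfloor\log\frac m{|M_u|}\Big\rfloor,\qquad b=\Big\lfloor\frac{\log m}k\Big\rfloor+2,\qquad s=\min\{k,b\}.
\]
Choose $\sigma$ uniformly from $\{0,\dots,s-1\}$, and write $\lev(u)+\sigma=b\,j(u)+e(u)$ with $0\le e(u)<b$. Since $\lev(u)+\sigma<\log m+k<kb$, we have $0\le j(u)<k$. A \emph{block} is a maximal connected set of nodes with the same value of $j$. Levels do not decrease along a path, so each run of $\OPT$ meets at most $k$ blocks. We simulate one block per round.

Consider a block with top node $z$, preceded by location $y$. Each of its nodes satisfies $|M_z|/|M_u|\le2^{e(u)+1}$. For $u$ in the block, let
\[
F(u)=\sum_{a\text{ on the path from $z$ to $u$}}c_a\,\frac{|M_z|}{|M_a|}.
\]
Let $S_t$ be the subtree of block nodes with $F(u)\le t$. For any $\omega\in M_z$, the nodes of $S_t$ reached by $\omega$ form a path from $z$, so
\[
\sum_{u\in S_t:\ \omega\in M_u}c_u\frac{|M_z|}{|M_u|}\le t .
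\]
Averaging uniformly over $\omega\in M_z$ gives $\sum_{u\in S_t}c_u\le t$. Hence a closed walk from $y$ of length at most $2t$ visits all locations of $S_t$.

The round follows these walks for $t=c_z,2c_z,4c_z,\dots$. Let $u$ be the last block node reached by $\omega^*$. The round stops after the first walk with $t\ge F(u)$; the robot recognizes this moment by running $\OPT$ on its observations. These walks cost at most $8F(u)$. Moving on from $y$ to $v_u$, where the simulation resumes, costs at most $F(u)$.

Apart from the final return to $r$, which $\OPT$ also pays, the cost under $\omega$ is thus at most $18\sum_{u:\omega\in M_u}c_u2^{e(u)}$. The $s$ choices of $\sigma$ give distinct values of $e(u)$, so $\E_\sigma[2^{e(u)}]\le2^b/s\le4\Gamma_k(m)$. Some choice of $\sigma$ therefore gives expected cost at most $72\,\Gamma_k(m)\cdot\OPT$.\qed

\subsection{Proving the Lower Bound in Theorem~\ref{thm:gap}}

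\paragraph{Tree instances.} Take a rooted tree in which nodes of equal depth have equally many children. The scenarios are the leaves, with the uniform distribution. The locations are the internal nodes, placed on a star at distance $\frac12$ from $r$, so that each visit costs $1$. An ancestor of $\omega^*$ names its child on the path to $\omega^*$. Every other location returns $\bot$. The function $f$ is $1$ if some observation names a leaf, and $0$ otherwise. So $\OPT$ is at most the depth of the tree.

Fix a $k$-round solution, which we may take to be deterministic, and pad early finishes with empty rounds. Let $z_\ell$ be the deepest node named in the first $\ell$ rounds, or the top node if there is none. Thus $z_k=\omega^*$.

\begin{lemma}\label{lem:state}
The pair $(\ell,z_\ell)$ determines the list of round $\ell+1$.
\end{lemma}
\begin{proof}
In the first $\ell$ rounds, each visited proper ancestor of $z_\ell$ named its child towards $z_\ell$. Every other visited location returned $\bot$. Running the solution against these answers recovers the whole history.
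\end{proof}

Now let $b=\lfloor\frac1k\log m\rfloor-6$, so that $2^b=\Theta(m^{1/k})$. If $b<5$, then $\Gamma_k(m)=\bigOh(1)$ and there is nothing to prove. So assume $b\ge5$. Put $t=k2^{b-3}$ and $y=5k/16$. Call a scenario \emph{cheap} if the solution pays at most $t$ under it. Call a node \emph{narrow} if it has at most one sibling.

\begin{lemma}\label{lem:encode}
Fix $0\le\ell<\ell+i\le k$ and a node $z$. Consider the cheap scenarios for which $z_\ell=z$ and $z_{\ell+1},\dots,z_{\ell+i-1}$ are narrow. Among them, the parent of $z_{\ell+i}$ takes at most $2^{ib-1}y^i/i!$ values.
\end{lemma}
\begin{proof}
For each round $j=\ell+1,\dots,\ell+i$, record $0$ if $z_j=z_{j-1}$. Otherwise, record the position of the parent of $z_j$ in that round's list. These $i$ numbers sum to at most $t$. For $j<\ell+i$, also record one bit saying which child $z_j$ is. By Lemma~\ref{lem:state} the record can be decoded round by round, and it determines the parent of $z_{\ell+i}$. The number of records is at most
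\[
2^{i-1}\binom{t+i}i\le\frac{(2(t+k))^i}{2\cdot i!}\le2^{ib-1}\frac{y^i}{i!}.\qedhere
\]
\end{proof}

In both cases below, at most half of the scenarios are cheap. The solution then has expected cost at least $t/2=k2^b/16$.

\paragraph{Case $b<6k$.} Take a complete binary tree of depth $kb$, and give each of its leaves a single child. There are $2^{kb}\le m$ scenarios. Apply Lemma~\ref{lem:encode} with $\ell=0$ and $i=k$. At most $2^{kb-1}(5e/16)^k\le2^{kb-1}$ scenarios are cheap. Since $\OPT\le kb+1$, the gap is $\Omega(2^b/b)$. This is $\Omega(\Gamma_k(m))$, because $\min\{k,1+\frac1k\log m\}\ge b/6$.

\paragraph{Case $b\ge6k$.} Let $w=6k$, and take a tree of depth $(k+1)w$. Nodes at depths $w-1,2w-1,\dots,kw-1$ have $2^{b-w+1}$ children. Nodes at depth $(k+1)w-1$ have one child, and all other internal nodes have two. There are $2^{kb+w-1}\le m$ scenarios.

For a given scenario, call $\ell$ \emph{aligned} if the depth of $z_\ell$ is a multiple of $w$. Both $0$ and $k$ are aligned, with depths $0$ and $(k+1)w$. So some two consecutive aligned indices $\ell<\ell+i$ have depths $jw$ and $j'w$ with $j'-j\ge i+1$. The nodes $z_{\ell+1},\dots,z_{\ell+i-1}$ between them are narrow.

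Fix $(\ell,i,j,j')$ and a node $z$ at depth $jw$. It has at least $2^{ib+w-1}$ descendants at depth $j'w-1$, all with equally many leaves below them. By Lemma~\ref{lem:encode}, the cheap scenarios below $z$ with this tuple lie below at most $2^{ib-1}e^y\le2^{ib-1+k}$ of those descendants. So each tuple accounts for at most a $2^{k-w}=2^{-5k}$ fraction of all scenarios. There are at most $(k+1)^4\le2^{4k}$ tuples, so at most half of the scenarios are cheap. Since $\OPT\le12k^2$, the gap is $\Omega(2^b/k)=\Omega(\Gamma_k(m))$.\qed

\subsection{Proving Theorem~\ref{thm:hard}}

For every $\epsilon>0$, it is NP-hard to approximate set cover on a universe $E$ of size $u$ within a factor $(1-\epsilon)\ln u$ \cite{DS14}. In particular, it is NP-hard to approximate it within $G=\lfloor\frac14\log u\rfloor$, and we may assume that $u$ is large.

\paragraph{The instance.} Put $Q=(u+1)^2$, $m=m(Q)$ and $A=(mG)^{1/k}$. If $A\ge G$, let $N=\lfloor A\rfloor$ and $N'=\lfloor A/G\rfloor$; otherwise let $N=N'=1$. Take the tree instance of depth $k$ in which nodes at depth $k-1$ have $N'$ children and all higher nodes have $N$. Its scenario set $M$ has size at most $m$. Let each tree location cost $s$, where $s\in\{1,\dots,u\}$ is a parameter. For every leaf $\omega$ and every set $S$ of the set cover instance, add to the star a location $(\omega,S)$ of cost $1$ that always returns $\bot$. Lemma~\ref{lem:state} remains true.

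Let $f$ be a coverage function whose ground set consists of $M\times E$ and $Q-|M|u\ge1$ further elements. Visiting $(\omega,S)$ covers $\{\omega\}\times S$. An observation that names the leaf $\omega$ covers everything outside $\{\omega\}\times E$. So $\omega$ is covered exactly when its parent has been visited and the visited locations $(\omega,\cdot)$ form a set cover.

Given a $k$-round algorithm, run it for every $s$ and every scenario, and output the smallest set cover found. From now on let $s$ be the optimal cover size, so that $\OPT\le(k+1)s$. Suppose that every cover found has more than $Gs$ sets. We claim that the expected cost is then at least
\begin{equation}\label{eq:hard}
s\cdot\max\{G,\ A/(16k^2)\}.
\end{equation}
Since $G=\Theta(\log Q)$, this contradicts the assumed guarantee if $c$ is small enough. Such a guarantee would therefore give a $G$-approximation for set cover.

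\paragraph{Proof of \eqref{eq:hard}.} The bound $Gs$ is immediate, so assume $A\ge G$. Then $N\ge A/2$ and $GN'\ge A/2$. Let $t=A/(8k^2)$, and call a scenario cheap if it costs at most $ts$. There are two kinds of cheap scenario $\omega$.

In the first kind, some $z_{\ell+1}$ is at least two levels below $z_\ell$. Fix $\ell$ and $z_\ell=z$, whose depth is at most $k-2$. The list of round $\ell+1$ is then fixed. One of its first $\lfloor t\rfloor$ tree locations is an ancestor of $\omega$ strictly below $z$. This holds for at most a $t/N$ fraction of the leaves below $z$. Summing over $\ell$ and the depth of $z$, the first kind has probability at most $k^2t/N\le\frac14$.

In the second kind, $z_\ell$ has depth $\ell$ for all $\ell$. Some round $\ell+1$ visits more than $Gs/k$ locations $(\omega,\cdot)$. Fix $\ell\le k-1$ and $z_\ell=z$. At most $tk/G$ leaves own that many locations in the longest prefix of the list that costs at most $ts$. The node $z$ has at least $N'$ leaves below it. Summing over $\ell$, the second kind has probability at most $k^2t/(GN')\le\frac14$.

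So at least half of the scenarios cost more than $ts$, which proves \eqref{eq:hard}.\qed

\section{Conclusion}

Deferring each covering tour to the next round separates the cost of limited adaptivity from the cost of greedy covering. For a fixed number of rounds, this gives a dependence on $m$ and $Q$ that is matched by Theorem~\ref{thm:hard}. Two questions remain open. First, our algorithmic bound and our lower bounds differ by a polynomial in $k$; can the factor $k$ in Theorem~\ref{thm:main} be removed? Second, can \RSO be approximated within $o(\log^2n)$ in polynomial time? By Theorem~\ref{thm:k-round}, any such algorithm would carry over to \prob.

\end{document}
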